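\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\oh}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Mukai's program for arbitrary smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reconstruct every smooth complex projective variety $X$ of dimension at least two from the Brill--Noether theory of a complete intersection curve $C\subset X$ of large degree. The blow-up of $X$ along $C$, which is $X$ itself for a surface, is exactly the locus of semistable bundles $F$ on $C$ of a given rank $r$ and determinant for which $F$ and $\wedge^{r-1}F$ have enough sections. If $H^1(\oh_X)=0$ and $\dim X\geq3$, then $X$ is also a connected component of an ordinary Brill--Noether scheme of $C$. As an application, every smooth projective variety is a connected component of a Brill--Noether scheme of some smooth curve.
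\end{abstract}

\maketitle

\section{Introduction}

Mukai showed in \cite{Mk1} that a general K3 surface of genus $11$ can be recovered from a hyperplane section $C$. The rank two bundles on $C$ with canonical determinant and seven sections form a second K3 surface, and the original surface is a moduli space of sheaves on it. In \cite{Mk2} he proposed to reconstruct other K3 surfaces from Brill--Noether loci of vector bundles in the same way. This is now called \emph{Mukai's program}. For K3 surfaces of Picard number one, it was carried out for infinitely many genera by Arbarello, Bruno and Sernesi \cite{ABS}, then by Feyzbakhsh using wall-crossing \cite{Fe}, and for non-primitive curves by Cheng, Li and Wu \cite{CLW}.

Related descriptions are known for Fano threefolds. Prime Fano threefolds of genus $7$ and $9$ are Brill--Noether loci on curves \cite{Mk2}. Jacovskis, Liu and Zhang \cite{JLZ} realized all those of index one and genus at least $6$ as Brill--Noether loci in Bridgeland moduli spaces.

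These results depend on spherical or exceptional bundles, which a general variety need not have. This leaves the question of whether Calabi--Yau threefolds, surfaces of general type, or arbitrary varieties can be recovered from the Brill--Noether theory of the curves they contain. We answer it for complete intersection curves of large degree.

Let $X$ be a smooth connected complex projective variety of dimension $n\geq2$, with a very ample divisor $H$. An \emph{$a$-curve} is a smooth complete intersection of $n-1$ members of $|aH|$. Fix $m\gg0$ and put
\[
L=\oh_X(mH),\qquad N=h^0(L)-1,\qquad r=N-1 .
\]
Let $q$ be the dimension of the space of quadratic forms vanishing on $X\subset\PP^N$.

\begin{Thm}[Section \ref{sec:locus}]\label{thm:A}
For $a\gg0$, the following holds for every $a$-curve $C\subset X$. Let $\mathsf B$ be the locus of semistable bundles $F$ on $C$ with $\rk F=r$, $\det F\cong L|_C$ and $h^0(F)\geq N$. All loci are given the reduced structure.
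\begin{enumerate}
\item Every $F\in\mathsf B$ is stable and has $h^0(F)=N$, and $\mathsf B\cong\Bl_C\PP^N$. The blow-down sends $F$ to the image of $\wedge^rH^0(F)\to H^0(\det F)$, which is a hyperplane.
\item This isomorphism restricts to
\[
\Bigl\{F\in\mathsf B\ \Big|\ h^0(\wedge^{r-1}F)\geq\tbinom N2+q\Bigr\}\cong\Bl_CX .
\]
\end{enumerate}
In particular, the locus in \textup{(2)} is isomorphic to $X$ if $X$ is a surface. In every dimension, its image under the map in \textup{(1)} is $X$.
\end{Thm}

It is elementary that $X$ is the intersection of the quadrics through $C$. The content of the theorem is the classification of \emph{all} semistable bundles with these invariants. There is no assumption on the canonical class, the irregularity or the Picard group of $X$.

Theorem \ref{thm:A} uses two conditions on sections. Our second result uses only one, and it respects scheme structures. Let $B_C(r,e,k)$ be the Brill--Noether scheme of stable bundles on $C$ of rank $r$ and degree $e$ with at least $k$ sections.

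\begin{Thm}[Section \ref{sec:component}]\label{thm:B}
Assume that $H^1(\oh_X)=0$, and that either $n\geq3$, or $n=2$ and $\omega_X$ is globally generated. Then there are integers $r',e,k$ such that, for $a\gg0$ and every $a$-curve $C$, the variety $X$ is isomorphic to a connected component of the scheme $B_C(r',ea^{n-1},k)$.
\end{Thm}

This covers all Fano varieties and all simply connected Calabi--Yau varieties of dimension at least three, as well as regular canonical surfaces. If the curve need not lie on the variety, the hypotheses can be dropped.

\begin{Cor}[Section \ref{sec:component}]\label{cor:C}
Every smooth connected complex projective variety of positive dimension is isomorphic to a connected component of a scheme $B_C(r,e,k)$, for some smooth projective curve $C$ and some $r,e,k$.
\end{Cor}

Our results are weaker than the K3 results in two respects. They say nothing about curves of small degree, such as primitive hyperplane sections. Also, we do not show that the scheme in Theorem \ref{thm:B} has no other components.

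The proofs combine two tools. The first is a bound on sections, accurate to second order, obtained by the restriction method of Le Potier and Simpson \cite[Section 3.3]{HL}. The second lifts globally generated bundles of small degree from $C$ to $X$. It uses Bogomolov's inequality, as Lazarsfeld \cite{La} and Paoletti \cite{Pa} did for pencils and Langer \cite{Lan} did for restriction theorems.

Several other steps have precedents. Lange and Newstead \cite{LN} described bundles of rank $r$ with $r+1$ sections as dual span bundles, under hypotheses on the gonality sequence. Kernels of evaluation maps onto ideal sheaves of points are used in \cite{JLZ} to embed Fano threefolds in moduli spaces. Stability of kernel sheaves of large twists is known for line bundles on surfaces \cite{ELM}, for stable bundles on surfaces \cite{BP}, and for rank one sheaves in every dimension \cite{Re}. Deformations of kernel bundles are studied in \cite{FM}. We prove the versions that we need.

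\subsection{Organization}
Section \ref{sec:bound} proves the bound on sections, and Section \ref{sec:lift} proves the lifting statement. In Section \ref{sec:locus} we classify the bundles in $\mathsf B$ and prove Theorem \ref{thm:A}. In Section \ref{sec:component} we turn ideal sheaves into stable vector bundles without changing their deformations, and deduce Theorem \ref{thm:B} and Corollary \ref{cor:C}.

\subsection*{Notation and conventions}
\begin{itemize}
\item We work over $\CC$. We put $d=H^n$ and $F(j)=F\otimes\oh(jH)$.
\item On a smooth subvariety $Y\subset X$ we put $\deg F=c_1(F)\cdot H^{\dim Y-1}$ and $\mu(F)=\deg F/\rk F$. Stability always means slope stability, and HN stands for Harder--Narasimhan.
\item If $Q$ is torsion-free and globally generated, its quotients have non-negative degree. Hence its HN slopes are non-negative, and every subsheaf of $Q^{\vee\vee}$ has degree at most $\deg Q$. We use this without comment.
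\item The ring of dual numbers is $\CC[\varepsilon]$.
\end{itemize}

\section{Sections of globally generated sheaves}\label{sec:bound}

In this section we compare the number of sections of a globally generated sheaf with a linear function of its rank and degree.

\subsection{Restriction to a linear section}
Let $\Gamma$ be the intersection of $n-1$ members of $|H|$, general with respect to the finitely many sheaves under consideration. It has degree $d$, and we call its genus $g$. Put
\[
b(y)=\begin{cases}0,&y<0,\\ y+1,&0\leq y<2g,\\ y+1-g,&y\geq2g,\end{cases}
\qquad
\Phi(x)=\sum_{j\geq0}\binom{j+n-2}{n-2}\,b(x-jd).
\]
A semistable bundle $E$ on $\Gamma$ satisfies $h^0(E)\leq\rk E\cdot b(\mu(E))$.

\begin{Lem}\label{lem:curvebound}
Let $Q$ be a torsion-free sheaf on $X$. If the HN factors of $Q|_\Gamma$ have ranks $r_i$ and slopes $x_i$, then $h^0(Q)\leq\sum r_i\Phi(x_i)$.
\end{Lem}

\begin{proof}
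For a general $Y\in|H|$, the sheaf $Q|_Y$ is torsion-free, and the restriction sequences give $h^0(Q)\leq\sum_{j\geq0}h^0(Q|_Y(-j))$. Iterating, we get
\[
h^0(Q)\leq\sum_{j\geq0}\binom{j+n-2}{n-2}h^0(Q|_\Gamma(-j)).
\]
Now bound each term using the HN factors of $Q|_\Gamma$.
\end{proof}

\begin{Lem}\label{lem:asymp}
Put $\kappa=-K_X\cdot H^{n-1}/2$. For $y=x/d\geq1$ we have
\[
\Phi(x)=\frac{d\,y^n}{n!}+\frac{\kappa\,y^{n-1}}{(n-1)!}+O(y^{n-2}).
\]
Consequently, a torsion-free sheaf $G$ of rank $\rho$ and slope $\mu$ satisfies
\begin{equation}\label{eq:RR}
\chi(G(m))/\rho=\Phi(md+\mu)+O(m^{n-2}).
\end{equation}
\end{Lem}

\begin{proof}
Write $x=ld+u$ with $l$ an integer and $0\leq u<d$. For $0\leq j\leq l$, replace $b(x-jd)$ by $x-jd+1-g$. This changes a bounded number of terms, each by $O(l^{n-2})$. Therefore
\[
\Phi(x)=d\binom{l+n-1}{n}+(u+1-g)\binom{l+n-1}{n-1}+O(l^{n-2}).
\]
Expand this, using $\kappa=(n-1)d/2+1-g$, which follows from adjunction. The second assertion is then Riemann--Roch.
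\end{proof}

\subsection{A linear bound}
We use the Grauert--M\"ulich theorem \cite[Theorem 3.1.2]{HL}: if $F$ is semistable on $X$, then consecutive HN slopes of $F|_\Gamma$ differ by at most $d$.

\begin{Prop}\label{prop:bound}
Fix an integer $\rho\geq1$ and $\mu\in\frac1\rho\mathbb Z$, and put $\mu_m=md+\mu$. Let $(\lambda_m)$ be real numbers such that
\[
1+\lambda_m\mu_m=\Phi(\mu_m)+O(m^{n-2}).
\]
For $m\gg0$, every globally generated torsion-free sheaf $Q$ on $X$ with $\deg Q<\rho\mu_m$ and $\mu_{\max}(Q)<\mu_m$ satisfies
\[
h^0(Q)\leq\rk Q+\lambda_m\deg Q .
\]
The inequality is strict if $\deg Q>0$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:asymp}, $\lambda_m=m^{n-1}/n!+O(m^{n-2})$. We first record two estimates for
\[
\psi(x)=\Phi(x)-1-\lambda_mx .
\]
We have $\psi(0)=0$, and $\Phi(x)\leq x+1$ for $0<x<d$. For $x\geq d$ we have $\Phi(x)/x\leq(x/d+c_1)^{n-1}/n!$, while $\lambda_m\geq(m-c_2)^{n-1}/n!$, for suitable constants $c_1,c_2$. So there is a constant $c>0$ such that, for $m\gg0$,
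\begin{equation}\label{eq:low}
\psi(x)<0\qquad\text{for }0<x\leq\mu_m-c .
\end{equation}
If $x-\mu_m$ stays in a fixed bounded interval, Lemma \ref{lem:asymp} gives
\begin{equation}\label{eq:high}
\psi(x)=\frac{n-1}{n!}\,(x-\mu_m)\,m^{n-1}+O(m^{n-2}).
\end{equation}

Put $c'=c+(\rho+1)d$. Let $Q'\subset Q$ be the step of the HN filtration that collects the factors of slope at least $\mu_m-c'$, and put $Q''=Q/Q'$.

\medskip\noindent\textbf{The factors of $Q'$.}
Let $F$ be such a factor. Since $\deg F\leq\deg Q<\rho\mu_m$, we have $\rk F\leq\rho$ for $m\gg0$. Hence $\mu(F)\leq\mu_m-1/\rho^2$. By Grauert--M\"ulich, the HN slopes of $F|_\Gamma$ lie within $\rho d$ of $\mu(F)$. Lemma \ref{lem:curvebound} and \eqref{eq:high} now give
\[
h^0(F)-\rk F-\lambda_m\deg F\leq-\frac{n-1}{n!\,\rho^2}\,m^{n-1}+O(m^{n-2}).
\]
The implied constant does not depend on $Q$, so this is negative for $m\gg0$.

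\medskip\noindent\textbf{The quotient $Q''$.}
We claim that the HN slopes of $Q''|_\Gamma$ are at most $\mu_m-c$. Otherwise some HN factor $F$ of $Q''$ has $\mu_{\max}(F|_\Gamma)>\mu_m-c$, whereas $\mu(F)<\mu_m-c'$. By Grauert--M\"ulich, $F|_\Gamma$ then has more than $\rho+1$ HN factors, and the first $\rho+1$ have slope greater than $\mu_m-c-\rho d$. They form a subbundle of $F|_\Gamma$. The HN factors of $Q$ that precede $F$ have non-negative degree, so the preimage of this subbundle in $Q|_\Gamma$ has degree at least
\[
(\rho+1)(\mu_m-c-\rho d).
\]
For $m\gg0$ this exceeds $\rho\mu_m>\deg Q$. That is impossible, since $Q|_\Gamma$ is globally generated.

The bundle $Q''|_\Gamma$ is globally generated, so its HN slopes lie in $[0,\mu_m-c]$. By Lemma \ref{lem:curvebound} and \eqref{eq:low}, we have $h^0(Q'')\leq\rk Q''+\lambda_m\deg Q''$, strictly if $\deg Q''>0$. Adding the inequalities for $Q''$ and for the factors of $Q'$ proves the proposition.
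\end{proof}

\section{Lifting quotients from curves}\label{sec:lift}

In this section we show that a globally generated bundle of small degree on an $a$-curve comes from $X$.

\subsection{Divisors}

\begin{Lem}\label{lem:lift}
Let $Y\subset X$ be a smooth connected subvariety of dimension $l\geq2$ and degree $d_Y$, and let $Z\subset Y$ be a smooth divisor in $|\oh_Y(a)|$. Let $U$ be a finite-dimensional vector space, and let $U\otimes\oh_Z\to Q$ be a torsion-free quotient. Assume that $\deg Q\leq a\beta$, where $4\beta<ad_Y$.

Then $U\otimes\oh_Y\to Q$ factors through a torsion-free quotient $\widetilde Q$ on $Y$ with
\[
\rk\widetilde Q=\rk Q,\qquad
\deg\widetilde Q\leq\frac{\deg Q}{a}\Bigl(1-\frac{4\beta}{ad_Y}\Bigr)^{-1}.
\]
\end{Lem}

\begin{proof}
Put $t=\rk Q$, $e=\deg Q$ and $w=ad_Y$. Let $E$ be the kernel of $U\otimes\oh_Y\to Q$. Then
\[
\deg E=-tw,\qquad \ch_2(E)\cdot H^{l-2}=\frac{tw^2}{2d_Y}-e .
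\]
Since $U\otimes\oh_Y(-Z)\subset E\subset U\otimes\oh_Y$, the HN factors of $E$ have slopes $-y_i$ with $0\leq y_i\leq w$. Call their ranks $r_i$, so that $\sum r_iy_i=tw$.

By Bogomolov's inequality \cite[Theorem 7.3.1]{HL} and the Hodge index theorem, a semistable sheaf $F$ on $Y$ satisfies
\[
\ch_2(F)\cdot H^{l-2}\leq\frac{\rk F\cdot\mu(F)^2}{2d_Y}.
\]
Summing over the factors gives $\sum r_iy_i^2\geq tw^2-2d_Ye$. Equivalently,
\begin{equation}\label{eq:bog}
\sum r_iy_i(w-y_i)\leq2d_Ye .
\end{equation}

Let $E_1\subset E$ be the step of the HN filtration that collects the factors with $y_i\leq w/2$. Put
\[
\alpha=\sum_{y_i\leq w/2}r_iy_i,\qquad\alpha'=\sum_{y_i>w/2}r_i(w-y_i).
\]
By \eqref{eq:bog}, we have $\alpha+\alpha'\leq4e/a\leq4\beta<w$. On the other hand,
\[
tw=\rk(E/E_1)\,w+\alpha-\alpha' .
\]
Hence $\rk(E/E_1)=t$ and $\alpha=\alpha'$. Each $y_i$ lies within $4\beta$ of the nearer of $0$ and $w$. So \eqref{eq:bog} also gives
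\[
2\alpha(w-4\beta)\leq2d_Ye .
\]

Let $E_1'$ be the saturation of $E_1$ in $U\otimes\oh_Y$. As $E_1$ is saturated in $E$, the sheaf $E_1'/E_1$ embeds in $Q$. If it were non-zero, its support would be $Z$, and we would have $\deg E_1'\geq-\alpha+w>0$. This is impossible for a subsheaf of a trivial bundle. Thus $\widetilde Q=(U\otimes\oh_Y)/E_1$ is torsion-free, of rank $t$ and degree $\alpha$, and it surjects onto $Q$.
\end{proof}

\subsection{Complete intersection curves}
Let $C$ be an $a$-curve. Choose a general basis of the span of its $n-1$ equations. It defines a flag
\[
X=X_0\supset X_1\supset\dots\supset X_{n-1}=C .
\]
Each $X_j$ is smooth along $C$ because $C$ is smooth, and smooth away from $C$ by Bertini's theorem. It is connected and has degree $a^jd$.

\begin{Prop}\label{prop:lift}
Fix $\beta,\eta>0$ and an integer $m_1\geq0$. For $a\gg0$, let $C$ be an $a$-curve, and let $U\otimes\oh_C\to Q$ be a locally free quotient with $\deg Q\leq\beta a^{n-1}$.
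\begin{enumerate}
\item The map $U\otimes\oh_X\to Q$ factors through a torsion-free quotient $\widetilde Q$ on $X$ with
\[
\rk\widetilde Q=\rk Q,\qquad\deg\widetilde Q<\frac{\deg Q}{a^{n-1}}+\eta .
\]
\item If a subbundle $M\subset U\otimes\oh_X$ maps to zero in $Q$, and $M(m_1)$ is globally generated, then $M$ maps to zero in $\widetilde Q$.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $\theta=(1-8\beta/(ad))^{-1}$. Take $a$ so large that $ad>8\beta$, $\theta^{n-1}\leq2$ and $(\theta^{n-1}-1)\beta<\eta$. Starting from $Q_{n-1}=Q$, we construct quotients $Q_j$ on $X_j$ with
\[
\frac{\deg Q_j}{a^j}\leq\theta^{\,n-1-j}\,\frac{\deg Q}{a^{n-1}}\leq2\beta .
\]
To pass from $Q_j$ to $Q_{j-1}$, apply Lemma \ref{lem:lift} to $X_j\subset X_{j-1}$, with $2\beta a^{j-1}$ in place of $\beta$. Then $\widetilde Q=Q_0$ proves (1).

For (2), suppose that $M$ maps to zero in $Q_j$, and let $J$ be its image in $Q_{j-1}$. The surjection $Q_{j-1}|_{X_j}\to Q_j$ is an isomorphism at the generic point of $X_j$, since the ranks agree. Hence $J(X_j)\subset Q_{j-1}^{\vee\vee}$. As $J(m_1)$ is globally generated, we get
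\[
(a-m_1)\,a^{j-1}d\cdot\rk J\leq\deg J(X_j)\leq\deg Q_{j-1}\leq2\beta a^{j-1}.
\]
For $a\gg0$ this forces $J=0$. We conclude by descending induction on $j$.
\end{proof}

\begin{Lem}\label{lem:koszul}
Let $E$ range over a bounded family of vector bundles on $X$. For $a\gg0$ and every $a$-curve $C$, the map $H^0(X,E)\to H^0(C,E|_C)$ is an isomorphism.
\end{Lem}

\begin{proof}
By Serre duality and Serre vanishing, $H^i(E(-l))=0$ for $i<n$ and $l\geq a\gg0$. The Koszul resolution of $I_C$ then gives $H^0(E\otimes I_C)=H^1(E\otimes I_C)=0$.
\end{proof}

\section{Varieties as Brill--Noether loci}\label{sec:locus}

In this section we prove Theorem \ref{thm:A}. Put $V=H^0(X,L)$ and $\delta=md$. Let $\PP=\PP^N$ be the space of hyperplanes in $V$. We write $V_p\subset V$ for the hyperplane given by $p\in\PP$.

We choose $m$ so large that the following three conditions hold.
\begin{itemize}
\item We have $N\geq4$.
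\item The subscheme $X\subset\PP$ is cut out by quadrics \cite{Mum}.
\item Proposition \ref{prop:bound} holds with $\rho=1$, $\mu=0$ and $\lambda_m=r/\delta$. Its hypothesis follows from \eqref{eq:RR}, since $1+\lambda_m\delta=h^0(L)-1$.
\end{itemize}
We then choose $a$ so large that Proposition \ref{prop:lift} holds with $\beta=\delta$ and $\eta=1/r$, that Lemma \ref{lem:koszul} holds for $L$ and $L^2$, and that $a$-curves have positive genus. Fix an $a$-curve $C$. Put $L_C=L|_C$ and $D=\deg L_C=\delta a^{n-1}$.

\begin{Lem}\label{lem:clifford}
Let $Q$ be a bundle on $C$ generated by a subspace $U\subset H^0(Q)$, and put $s=\dim U-\rk Q$. If $0<s<r$, then $\deg Q>sD/r$.
\end{Lem}

\begin{proof}
Suppose that $\deg Q\leq sD/r$. Let $\widetilde Q$ be given by Proposition \ref{prop:lift}, and put $e=\deg\widetilde Q$. Then $re<s\delta+1$, so $e\leq s\delta/r<\delta$. In particular $\mu_{\max}(\widetilde Q)<\delta$.

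The space $U$ injects into $H^0(\widetilde Q)$, because it injects into $H^0(Q)$. By Proposition \ref{prop:bound},
\[
s\leq h^0(\widetilde Q)-\rk\widetilde Q\leq re/\delta\leq s .
\]
Since $s>0$, we have $e>0$. Then the middle inequality is strict, which is a contradiction.
\end{proof}

\subsection{A family of stable bundles}
For $p\in\PP$, let $M_p$ be the kernel of $V_p\otimes\oh_C\to L_C$. The image of this map is $L_C$ if $p\notin C$, and $L_C(-p)$ if $p\in C$. In the second case, the fibre of $M_p$ at $p$ consists of the linear forms vanishing on the tangent line to $C$. We identify it with the conormal space of $C$ in $\PP$ at $p$.

Let $\pi\colon\widetilde\PP\to\PP$ be the blow-up along $C$, with exceptional divisor $E$. Let $\cV\subset V\otimes\oh_{\widetilde\PP}$ be the pullback of the tautological hyperplane. On $\widetilde\PP\times C$, define
\[
\cK=\ker\bigl(\cV\boxtimes\oh_C\to\oh_{\widetilde\PP}\boxtimes L_C\bigr).
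\]
On $\PP\times C$, the evaluation map vanishes exactly on the diagonal copy of $C$, as a scheme. So on $\widetilde\PP\times C$ its image is $I\otimes L_C$, where $I$ is the ideal of the graph of $E\to C$. Locally $I=(u,z)$, where $u$ is an equation of $E$ and $z$ restricts to a coordinate on the curves $\{x\}\times C$. The Koszul resolution of $I$ shows that $I$ is flat over $\widetilde\PP$, and that $\cK$ is locally free of rank $r$.

Let $\cK_x$ be the restriction of $\cK$ to $\{x\}\times C$. If $p=\pi(x)\notin C$, then $\cK_x=M_p$. If $x=(p,\nu)\in E$, where $\nu$ is a normal direction to $C$ at $p$, then $I$ restricts to $\oh_C(-p)\oplus\CC_p$. The coefficient of $u$ in the evaluation map is, up to a unit, the derivative along $\nu$. Therefore
\begin{equation}\label{eq:hecke}
\cK_x=\ker\bigl(M_p\to M_p|_p\xrightarrow{\ \nu\ }\CC\bigr).
\end{equation}
Over $\pi^{-1}(p)$, this is the universal family of subsheaves of $M_p$ with quotient $\CC_p$.

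Put $F_x=\cK_x^\vee$. In both cases $\det F_x\cong L_C$. Moreover $V_p^\vee$ injects into $H^0(F_x)$, since neither $L_C$ nor $L_C(-p)$ has a non-zero map to $\oh_C$.

\begin{Lem}\label{lem:stable}
Every $F_x$ is stable.
\end{Lem}

\begin{proof}
Let $K\subset\cK_x$ have rank $s$, with $0<s<r$. Its saturation $K'$ in $V_p\otimes\oh_C$ lies in $M_p$. So $Q=(V_p\otimes\oh_C)/K'$ maps to $L_C$, and $V_p$ injects into $H^0(Q)$. By Lemma \ref{lem:clifford},
\[
\deg K\leq\deg K'=-\deg Q<-sD/r=s\,\mu(\cK_x).\qedhere
\]
\end{proof}

\subsection{Classification}

\begin{Prop}\label{prop:classify}
Let $F$ be a semistable bundle of rank $r$ on $C$, with $\det F\cong L_C$ and $h^0(F)\geq N$. Then $h^0(F)=N$, and $F\cong F_x$ for a unique $x\in\widetilde\PP$. The hyperplane $V_{\pi(x)}$ is the image of $\wedge^rH^0(F)\to H^0(L_C)=V$.
\end{Prop}

\begin{proof}
Let $U\subset H^0(F)$ be any subspace of dimension $N$, and let $F'\subset F$ be the subsheaf that it generates. A non-zero map $F'\to\oh_C$ is split by an element of $U$. Repeating this, we write
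\[
F'=F''\oplus\oh_C^{\oplus j},\qquad U=U''\oplus\CC^j,
\]
where $U''\subset H^0(F'')$ generates $F''$, and $\Hom(F'',\oh_C)=0$. Put $s=\rk F''$. We have $s>0$, because $\dim U>r$.

Let $G$ be the dual of the kernel of $U''\otimes\oh_C\to F''$. Then $(U'')^\vee$ injects into $H^0(G)$ and generates $G$. Moreover
\[
\dim U''-\rk G=s,\qquad\deg G=\deg F''\leq sD/r,
\]
by the semistability of $F$. Lemma \ref{lem:clifford} forces $s=r$. Hence $j=0$, the sheaf $F'$ has rank $r$, and $G\cong\det F'$ is a line bundle.

The inclusion $\det F'\subset\det F$ now embeds $U^\vee\cong\wedge^rU$ in $V$ as a hyperplane $V_p$. Since $U^\vee$ generates $\det F'$, we get $F'\cong M_p^\vee$. The divisor of the torsion sheaf $F/F'$ is the base divisor of $V_p$ on $C$. If $p\notin C$, then $F=M_p^\vee$. If $p\in C$, then $F/F'\cong\CC_p$, and $F^\vee$ has the form \eqref{eq:hecke}. In both cases $F\cong F_x$ with $\pi(x)=p$.

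Suppose that $h^0(F)>N$, and choose distinct points $c_1,c_2\in C$. For each $i$, there is a two-dimensional space of sections of $F$ vanishing at $c_i$. Since $N\geq4$, we can choose $U$ to contain both spaces. Then $U$ fails to generate $F$ at both points. This contradicts the fact that $F/F'$ has length at most one.

Thus $U=H^0(F)$. So $F$ determines both $p$ and the subsheaf $F^\vee\subset V_p\otimes\oh_C$, and therefore it determines $x$.
\end{proof}

\begin{Lem}\label{lem:immersion}
The classifying morphism $x\mapsto[F_x]$ is injective on tangent spaces.
\end{Lem}

\begin{proof}
Let $\tau$ be a tangent vector at $x$ along which the deformation $\cK_\tau$ of $\cK_x$ is trivial, and put $p=\pi(x)$. The map
\[
\cV_\tau^\vee\to\Hom(\cK_\tau,\oh_C[\varepsilon])\cong H^0(F_x)[\varepsilon]
\]
is an isomorphism modulo $\varepsilon$, by Proposition \ref{prop:classify}. Hence it is an isomorphism. We obtain an isomorphism $\gamma\colon V_p[\varepsilon]\to\cV_\tau\subset V[\varepsilon]$ that is the identity modulo $\varepsilon$ and carries $\cK_x[\varepsilon]$ to $\cK_\tau$.

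On $C\setminus\{p\}$ both evaluation maps are surjective, and $\gamma$ identifies their kernels. Hence $\gamma(v)=(1+\varepsilon f)v$ for some function $f$ regular on $C\setminus\{p\}$. Then $fV_p\subset V$, so $f$ has at most one pole, and that pole is simple. As $C$ has positive genus, $f$ is constant.

Therefore $\cV_\tau=V_p[\varepsilon]$, which means that $\tau$ is tangent to the fibre of $\pi$. Also $\cK_\tau=\cK_x[\varepsilon]$ as subsheaves of $M_p[\varepsilon]$. By \eqref{eq:hecke}, this gives $\tau=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
By Lemma \ref{lem:stable}, Proposition \ref{prop:classify} and Lemma \ref{lem:immersion}, the classifying morphism is a closed immersion of $\widetilde\PP$ with image $\mathsf B$. This proves (1).

For (2), note that $\wedge^{r-1}F_x\cong\cK_x\otimes L_C$. Let $I_2\subset\Sym^2V$ be the space of quadrics through $C$. By our choice of $a$, it is also the space of quadrics through $X$, so $\dim I_2=q$.

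The group $H^0(M_p\otimes L_C)$ is the kernel of $V_p\otimes V\to H^0(L_C^2)$. The map $V_p\otimes V\to\Sym^2V$ has kernel $\wedge^2V_p$, and its image consists of the quadrics vanishing at $p$. This gives an exact sequence
\begin{equation}\label{eq:syz}
0\to\wedge^2V_p\to H^0(M_p\otimes L_C)\to\{f\in I_2\mid f(p)=0\}\to0 .
\end{equation}
Suppose that $p=\pi(x)\notin C$. By \eqref{eq:syz}, the condition in (2) holds exactly when every quadric in $I_2$ vanishes at $p$, that is, when $p\in X$.

Suppose that $x=(p,\nu)\in E$. Then $h^0(M_p\otimes L_C)=\binom N2+q$. By \eqref{eq:hecke}, the condition in (2) holds exactly when $\nu$ kills the value at $p$ of every section of $M_p\otimes L_C$. A section $\sum v_i\otimes w_i$ has value $\sum w_i(p)v_i$ at $p$. Since $v_i(p)=0$, this is the differential at $p$ of the quadric $\sum v_iw_i$. As $I_2$ cuts out the scheme $X$, these differentials span the conormal space of $X$ at $p$. So the condition says that $\nu$ is tangent to $X$.

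The locus in (2) is therefore the strict transform of $X$ in $\widetilde\PP$, which is $\Bl_CX$. \qed

\section{Components of Brill--Noether schemes}\label{sec:component}

In this section we prove Theorem \ref{thm:B} and Corollary \ref{cor:C}. Throughout, $X$ satisfies the hypotheses of Theorem \ref{thm:B}.

\begin{Def}
Let $T$ be a smooth connected projective variety. A flat family $(G_t)_{t\in T}$ of stable torsion-free sheaves on $X$ is \emph{complete} if $\Hom(G_s,G_t)=0$ for $s\neq t$, and every Kodaira--Spencer map $T_tT\to\Ext^1(G_t,G_t)$ is an isomorphism.
\end{Def}

\subsection{Kernel sheaves}
Let $(G_t)$ be a complete family. For $m\gg0$, every $G_t(m)$ is globally generated and has no higher cohomology. Put $W_t=H^0(G_t(m))$. The sequences
\begin{equation}\label{eq:kernel}
0\to K_t\to W_t\otimes\oh_X\to G_t(m)\to0
\end{equation}
then define a flat family $(K_t)_{t\in T}$.

\begin{Lem}\label{lem:kernelstable}
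For $m\gg0$, every $K_t$ is stable.
\end{Lem}

\begin{proof}
We drop the index $t$. Put $\rho=\rk G$, $\mu_m=\mu(G(m))$, $h=\dim W$ and
\[
\lambda=\frac{h-\rho}{\rho\mu_m}=-\frac1{\mu(K)} .
\]
By \eqref{eq:RR}, Proposition \ref{prop:bound} applies with $\lambda_m=\lambda$. The resulting bound on $m$ does not depend on $t$.

Let $K'\subset K$ be saturated, with $0<\rk K'<\rk K$. The sheaf $Q=(W\otimes\oh_X)/K'$ is torsion-free and surjects onto $G(m)$, and $\rho<\rk Q<h$. The inequality $\mu(K')<\mu(K)$ is equivalent to
\begin{equation}\label{eq:goal}
h<\rk Q+\lambda\deg Q .
\end{equation}
If $\deg Q\geq\rho\mu_m$, this follows from $\rk Q>\rho$.

Otherwise, let $Q_1\subset Q$ be the step of the HN filtration that collects the factors of slope at least $\mu_m$. Since $\deg Q_1\leq\deg Q<\rho\mu_m$, we have $\rk Q_1<\rho$. As $G(m)$ is stable, the map $Q_1\to G(m)$ vanishes. Hence $W$ injects into $H^0(Q/Q_1)$. Proposition \ref{prop:bound} gives
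\[
h\leq\rk(Q/Q_1)+\lambda\deg(Q/Q_1)\leq\rk Q+\lambda\deg Q .
\]
Equality throughout would force $Q_1=0$ and $\deg Q=0$. Then $h=\rk Q$, which is false. This proves \eqref{eq:goal}.
\end{proof}

\begin{Prop}\label{prop:complete}
For $m\gg0$, the family $(K_t)$ is complete.
\end{Prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:dual}
\Hom(K_t,\oh_X)=W_t^\vee,\qquad\Ext^1(K_t,\oh_X)=0 .
\end{equation}
By Serre duality and Serre vanishing, $\Ext^i(G_t(m),\oh_X)=0$ for $i<n$. Apply $\Hom(-,\oh_X)$ to \eqref{eq:kernel}, and use $H^1(\oh_X)=0$. This gives the first equality. It also identifies $\Ext^1(K_t,\oh_X)$ with the kernel of
\[
\Ext^2(G_t(m),\oh_X)\to W_t^\vee\otimes H^2(\oh_X).
\]
If $n\geq3$, the source is zero. If $n=2$, the map is dual to the multiplication
\[
W_t\otimes H^0(\omega_X)\to H^0(G_t(m)\otimes\omega_X).
\]
This is surjective for $m\gg0$, by Serre vanishing, since $\omega_X$ is globally generated. So \eqref{eq:dual} holds.

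Apply $\Hom(K_s,-)$ to the sequence \eqref{eq:kernel} for $t$, and $\Hom(-,G_t(m))$ to the sequence for $s$. Using \eqref{eq:dual} and $H^1(G_t(m))=0$, we obtain exact sequences
\begin{gather*}
0\to\Hom(K_s,K_t)\to W_s^\vee\otimes W_t\to\Hom(K_s,G_t(m))\to\Ext^1(K_s,K_t)\to0,\\
0\to\Hom(G_s,G_t)\to W_s^\vee\otimes W_t\to\Hom(K_s,G_t(m))\to\Ext^1(G_s,G_t)\to0 .
\end{gather*}
Their middle maps coincide. Hence $\Hom(K_s,K_t)=0$ for $s\neq t$, and $\Ext^1(K_t,K_t)$ has dimension $\dim T$.

By Lemma \ref{lem:kernelstable}, it remains to show that the Kodaira--Spencer map is injective. Suppose that $K_\tau$ is the trivial deformation, for some $\tau\in T_tT$. By \eqref{eq:dual}, the map $W_\tau^\vee\to\Hom(K_\tau,\oh_X[\varepsilon])$ is an isomorphism. So $K_\tau\to W_\tau\otimes\oh_X$ is isomorphic to the constant inclusion. Its cokernel $G_\tau(m)$ is then a trivial deformation, and so $\tau=0$.
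\end{proof}

Passing from $G_t$ to $K_t$ lowers the homological dimension by one, as long as it is positive. Applying Proposition \ref{prop:complete} $n-1$ times and then twisting, we get the following.

\begin{Cor}\label{cor:bundles}
If $T$ carries a complete family, then it carries a complete family $(F_t)$ of globally generated vector bundles without higher cohomology.
\end{Cor}

\subsection{Restriction to curves}
Recall from \cite{GT} that $B_C(r,e,k)$ is a determinantal subscheme of the moduli space of stable bundles. At a bundle $F$ with $h^0(F)=k$, its tangent space is the kernel of the cup product map
\begin{equation}\label{eq:petri}
\Ext^1(F,F)\to\Hom(H^0(F),H^1(F)).
\end{equation}

\begin{Thm}\label{thm:restrict}
Let $(F_t)_{t\in T}$ be as in Corollary \ref{cor:bundles}. Put $r'=\rk F_t$, $e=\deg F_t$ and $k=h^0(F_t)$. For $a\gg0$ and every $a$-curve $C$, the map $t\mapsto[F_t|_C]$ is an isomorphism from $T$ onto a connected component of $B_C(r',ea^{n-1},k)$.
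\end{Thm}

\begin{proof}
Put $U_t=H^0(F_t)$, and let $M_t$ be the kernel of $U_t\otimes\oh_X\to F_t$. Choose $m_1$ such that every $M_t(m_1)$ is globally generated. Take $a$ so large that Proposition \ref{prop:lift} holds with $\beta=e$ and $\eta=1/r'$, and that Lemma \ref{lem:koszul} holds for all the bundles $F_t$, $F_s^\vee\otimes F_t$ and $M_t^\vee\otimes F_t$.

Suppose that $F_t|_C$ has a quotient bundle $Q$ of rank $0<j<r'$ with $\mu(Q)\leq\mu(F_t|_C)$. By Proposition \ref{prop:lift}, $F_t$ has a torsion-free quotient $\widetilde Q$ of rank $j$ with $r'\deg\widetilde Q<je+1$. Then $\mu(\widetilde Q)\leq\mu(F_t)$, which contradicts stability. So $F_t|_C$ is stable.

Since $h^0(F_t|_C)=k$ and $T$ is reduced, we obtain a morphism
\[
f\colon T\to B=B_C(r',ea^{n-1},k).
\]
It is injective, because $\Hom(F_s|_C,F_t|_C)=\Hom(F_s,F_t)$.

Apply $\Hom(-,F_t)$ to $0\to M_t\to U_t\otimes\oh\to F_t\to0$, both on $X$ and on $C$. On $C$, this identifies the kernel of \eqref{eq:petri} with the cokernel of
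\[
U_t^\vee\otimes H^0(C,F_t)\to H^0(C,M_t^\vee\otimes F_t).
\]
On $X$, the cokernel of the corresponding map is $\Ext^1(F_t,F_t)$, because $H^1(X,F_t)=0$. By Lemma \ref{lem:koszul}, restriction identifies the two cokernels. Hence $f$ is an isomorphism on tangent spaces.

As $T$ is projective, $f$ is a closed immersion. The local ring of $B$ at $f(t)$ has embedding dimension $\dim T$, and it surjects onto a regular local ring of that dimension. This surjection must be an isomorphism. So $f$ is also an open immersion.
\end{proof}

\subsection{Ideal sheaves}
Let $P\subset X$ be a smooth subvariety of codimension at least two, with $\Ext^1(I_P,\oh_X)=0$. The sheaf $I_P$ is stable, since it has rank one. We have $\Hom(I_P,\oh_X)=\CC$, so $\Hom(I_P,I_{P'})=0$ unless $P'\subset P$. Applying $\Hom(I_P,-)$ to $0\to I_P\to\oh_X\to\oh_P\to0$ gives an isomorphism
\begin{equation}\label{eq:hilb}
H^0(N_{P/X})=\Hom(I_P,\oh_P)\xrightarrow{\ \sim\ }\Ext^1(I_P,I_P).
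\end{equation}
Up to sign, it sends an embedded deformation of $P$ to the induced deformation of $I_P$. Since $H^1(\oh_X)=0$, we also have
\begin{equation}\label{eq:extO}
\Ext^1(I_P,\oh_X)=\ker\bigl(\Ext^2(\oh_P,\oh_X)\to H^2(\oh_X)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $P$ to be a point $x$. If $n\geq3$, then $\Ext^2(\oh_x,\oh_X)=0$. If $n=2$, the map in \eqref{eq:extO} is dual to the evaluation of $H^0(\omega_X)$ at $x$, so it is injective. In both cases $\Ext^1(I_x,\oh_X)=0$. By \eqref{eq:hilb}, the family $(I_x)_{x\in X}$ is complete. Now apply Corollary \ref{cor:bundles} and Theorem \ref{thm:restrict}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $T$ be the given variety. Embed it with codimension at least two in a projective space, and let $X$ be the blow-up along $T$. Then $\dim X\geq3$ and $H^1(\oh_X)=0$.

For $t\in T$, let $P_t\subset X$ be the fibre over $t$. It is a projective space of positive dimension and of codimension $\dim T+1$. Its normal bundle fits into a sequence
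\[
0\to T_tT\otimes\oh_{P_t}\to N_{P_t/X}\to\oh_{P_t}(-1)\to0,
\]
so $H^0(N_{P_t/X})=T_tT$.

The group $\Ext^2(\oh_{P_t},\oh_X)$ vanishes if $\dim T\geq2$, by codimension. If $\dim T=1$, it equals $H^0(\det N_{P_t/X})=H^0(\oh_{P_t}(-1))=0$. By \eqref{eq:extO} and \eqref{eq:hilb}, the family $(I_{P_t})_{t\in T}$ is complete. Corollary \ref{cor:bundles} and Theorem \ref{thm:restrict} finish the proof.
\end{proof}

\end{document}
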